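# Uniform height estimates and functional limit theorems for the Aztec diamond in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the one-periodic Aztec diamond of size $M$ with arbitrary positive weights, we prove that the expected height is within an absolute constant of an explicit function of the weights, and that its variance is $O(\log M)$. Both bounds hold at every point. For i.i.d. weights with any law, we deduce a central limit theorem for the whole height function in the uniform norm. Earlier theorems of Bufetov–Petrov–Zografos and of Zografos concern polynomial averages along finitely many rows. We also replace the hypotheses of the Bufetov–Petrov–Zografos theorems on Schur generating functions by necessary and sufficient conditions, at every intermediate scale of fluctuation.

## 1. Introduction

### 1.1. The model

Fix positive weights $x_1,\dots,x_M,w_1,\dots,w_M$. Tilings of the Aztec diamond of size $M$ correspond to interlacing sequences of signatures
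$$\varnothing=\lambda^{(0)}\prec\theta^{(1)}\succ_v\lambda^{(1)}\prec\dots\prec\theta^{(M)}\succ_v\lambda^{(M)}=(0^M).$$
The one-periodic measure gives such a sequence the weight $\prod_i w_i^{|\theta^{(i)}|-|\lambda^{(i)}|}x_i^{|\theta^{(i)}|-|\lambda^{(i-1)}|}$. Its marginals are Schur measures [BPZ, §2], [Z, §2]:
$$\mathbb P(\lambda^{(N)}=\lambda)\ \propto\ s_\lambda(x_1,\dots,x_N)\,s_{\lambda'}(w_{N+1},\dots,w_M).\tag{1}$$
The model of [BPZ] is the case $x_i\equiv1$. The height function is
$$h(N,k)=\#\{i\le N:\lambda^{(N)}_i+N-i\ge k\},\qquad 0\le N,k\le M.$$
By interlacing, it changes by at most $1$ between neighbouring points. Let $h_M\in C([0,1]^2)$ be the bilinear interpolation of the values $h_M(N/M,k/M)=h(N,k)$.

### 1.2. Previous results

Bufetov, Petrov and Zografos [BPZ] take $x_i\equiv1$ and i.i.d. $w_j$. They prove a law of large numbers and a central limit theorem for the power sums $\sum_i(\lambda_i^{(N)}+N-i)^n$. For a fixed law of the weights, the corresponding height fluctuations have order $\sqrt M$. If the weights have variance of order $1/M$, the limit is a Gaussian free field plus a Brownian term. The fixed-law results follow from general sufficient conditions on Schur generating functions.

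Zografos [Z] allows random $x_i\in(\delta,2-\delta)$ and dependent environments. He proves annealed limit theorems and a quenched Gaussian free field limit. These results also concern power sums on finitely many rows.

For the height at a point, the martingale argument of Cohn, Elkies and Propp [CEP] gives concentration only at scale $\sqrt M$, which is the scale of the disorder itself. For uniform weights, Johansson [J] showed that the height fluctuations have variance of order $\log M$.

For Schur generating functions, Bufetov and Gorin [BG] characterized Gaussian height fluctuations of order $1$. Yao [Y] characterized the law of large numbers for Bessel generating functions.

### 1.3. Results for the height function

Let $\mathbb H$ be the open upper half-plane. On its closure take $\arg\in[0,\pi]$, with $\arg0=\arg\infty=0$. For a probability measure $\nu$ on $\mathbb R\setminus\{0\}$ put
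$$U_\nu(z)=\int\log\frac{|z-r|}{\sqrt{1+r^2}}\,\nu(dr).$$
For $0<y<1$, let $\zeta=\zeta(\nu,y)\in\overline{\mathbb H}$ be the point that realizes
$$\min_{\rho>0}\ \max_{|z|=\rho}\ \bigl(U_\nu(z)-y\log|z|\bigr).$$
It exists and is unique by Lemma 6. When it is not real, it solves $\int\frac{\zeta}{\zeta-r}\nu(dr)=y$, the critical point equation of [BPZ]. Set $\zeta(\nu,0)=0$ and $\zeta(\nu,1)=\infty$, and define
$$\mathcal H(\nu,y)=\frac1\pi\int\arg(\zeta-r)\,\nu(dr)-\frac y\pi\arg\zeta .$$
The weights enter through the measures
$$\nu^M_N=\frac1M\Bigl(\sum_{i\le N}\delta_{x_i}+\sum_{j>N}\delta_{-1/w_j}\Bigr).$$

**Theorem 1.** There is an absolute constant $C$ such that, for all $M\ge2$, all deterministic positive weights and all $0\le N,k\le M$,
$$\bigl|\mathbb E\,h(N,k)-M\mathcal H(\nu_N^M,k/M)\bigr|\le C,\qquad \operatorname{Var}h(N,k)\le C\log M .$$
Moreover, $\Delta=\max_{N,k}|h(N,k)-M\mathcal H(\nu^M_N,k/M)|$ satisfies
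$$\mathbb P(\Delta>C\log M+t)\le e^{-t/2}\qquad(t\ge0).$$

The weights need not be bounded, and the point may lie on the arctic curve or near the boundary. By [J], the order of the variance bound cannot be improved.

**Theorem 2.** Let the pairs $(x_j,w_j)$ be i.i.d. copies of an arbitrary random vector $(x,w)\in(0,\infty)^2$. For $p=(\alpha,y)\in[0,1]^2$ put
$$\nu_\alpha=\alpha\operatorname{Law}(x)+(1-\alpha)\operatorname{Law}(-1/w),\qquad \zeta_p=\zeta(\nu_\alpha,y),\qquad \mathfrak h(p)=\mathcal H(\nu_\alpha,y).$$
Then $\|h_M/M-\mathfrak h\|_\infty\to0$ almost surely. Under the annealed law,
$$M^{-1/2}(h_M-M\mathfrak h)\Longrightarrow\Xi\quad\text{in }C([0,1]^2),$$
and the uniform norm of the left side is bounded in every $L^q$, $q<\infty$. The field $\Xi$ is centered Gaussian with
$$\mathbb E\,\Xi(p)\Xi(p')=\frac1{\pi^2}\int_0^1\operatorname{Cov}\bigl(\arg(\zeta_p-r_{s,\alpha}),\arg(\zeta_{p'}-r_{s,\alpha'})\bigr)\,ds,\tag{2}$$
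where $r_{s,\alpha}=x$ for $s\le\alpha$ and $r_{s,\alpha}=-1/w$ for $s>\alpha$.

In the model of [BPZ], the covariance (2) equals
$$\frac{1-\max(\alpha,\alpha')}{\pi^2}\operatorname{Cov}\bigl(\arg(1+w\zeta_p),\arg(1+w\zeta_{p'})\bigr).$$
The $n$th power sum on row $N$ is $\sum_{k\ge1}(k^n-(k-1)^n)h(N,k)$, so Theorem 2 contains their fixed-law results. It also gives limit laws for point values and for the maximal deviation, with an explicit centering.

Theorem 2 follows from a statement that assumes neither independence nor Gaussianity. For a bounded function $G$ on $\hat{\mathbb R}=\mathbb R\cup\{\infty\}$, write $\mathcal P[G](z)$ for its Poisson integral when $z\in\mathbb H$, and for $G(z)$ when $z\in\hat{\mathbb R}$.

**Theorem 3.** Let $(\nu_\alpha)_{\alpha\in[0,1]}$ be any weakly continuous deterministic family of probability measures on $\mathbb R\setminus\{0\}$, and define $\zeta_p,\mathfrak h$ from it as above. For random weights put
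$$D_M(\alpha,t)=M\bigl(\nu^M_{\lfloor\alpha M\rfloor}-\nu_\alpha\bigr)\bigl((t,\infty)\bigr).$$
Suppose that $\log M\ll d_M\ll M$ and that, in some coupling of the environments, $D_M/d_M\to G$ uniformly almost surely. Suppose also that, almost surely, $G$ is bounded and is continuous at every $(\alpha,t)\in[0,1]\times\hat{\mathbb R}$ for which $t$ is not an atom of $\nu_\alpha$. Then $\Xi(p)=\mathcal P[G(\alpha,\cdot)](\zeta_p)$ is continuous, and
$$\|d_M^{-1}(h_M-M\mathfrak h)-\Xi\|_\infty\to0\quad\text{in probability}.$$

The next result concerns disorder between the two regimes of [BPZ].

**Theorem 4.** Let $x_i\equiv1$ and $w_j=\beta_j/(1-\beta_j)$, where $\beta_j=\beta+\sigma_M\omega_j$ and $0<\beta<1$. Let the $\omega_j$ be i.i.d. with a fixed bounded law of mean $0$ and variance $1$. Assume $M^{-1/2}\log M\ll\sigma_M\ll1$. Let $\mathfrak h_M$ be the function $\mathfrak h$ for the law of the weights at size $M$, and let $\zeta_p$ correspond to $\beta_j\equiv\beta$. Then for each $\alpha_0<1$,
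$$\frac{h_M-M\mathfrak h_M}{\sigma_M\sqrt M}\Longrightarrow\frac{\operatorname{Im}\zeta_p}{\pi|1-\beta+\beta\zeta_p|^2}\,B(1-\alpha)\quad\text{in }C([0,\alpha_0]\times[0,1]),$$
where $B$ is a standard Brownian motion.

Theorems 2–4 concern scales above $\log M$. They do not recover the Gaussian free field limits of [BPZ, Z], which occur at scale $1$.

### 1.4. Results for Schur generating functions

Let $\lambda$ be a random signature of length $N$ with all moments finite. Put $m_j=N^{-j-1}\sum_i(\lambda_i+N-i)^j$ and $m=(m_j)_{j\ge1}$. Expand the logarithm of its Schur generating function as a formal series in $p_n=\sum_iu_i^n$:
$$\log\mathbb E\,\frac{s_\lambda(1+u_1,\dots,1+u_N)}{s_\lambda(1^N)}=\sum_{r\ge1}\frac1{r!}\sum_{n_1,\dots,n_r\ge1}c_N(n_1,\dots,n_r)\,p_{n_1}\cdots p_{n_r}.\tag{3}$$
The symmetric coefficients $c_N$ are uniquely defined once $N\ge\sum n_i$. Define polynomials $R_n=m_n/n+(\text{a polynomial in }m_1,\dots,m_{n-1})$ by inverting
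$$m_k=[u^{-1}]\,\frac{(1+u)^k}{k+1}\Bigl(\frac1u+\sum_{n\ge1}nR_nu^{n-1}\Bigr)^{k+1}.$$

**Theorem 5.**

(a) All joint moments of $m$ converge as $N\to\infty$ if and only if all $N^{-r}c_N(n_1,\dots,n_r)$ converge. These limits are the limiting joint cumulants of $R_{n_1}(m),\dots,R_{n_r}(m)$. In particular, the $m_j$ converge to constants in every $L^q$ exactly when the limits exist and vanish for $r\ge2$.

(b) Let $1\ll d_N\ll N$ and $Y_j=N(m_j-\mathbb Em_j)/d_N$. The following are equivalent.

- (i) Each $\mathbb Em_j$ has a limit $\bar m_j$, and all joint moments of $(Y_j)$ converge.
- (ii) Each $c_N(n)/N$ converges, and each $d_N^{-r}c_N(n_1,\dots,n_r)$ with $r\ge2$ converges.

The limits with $r\ge2$ are the limiting joint cumulants of the variables $\sum_j\partial_jR_n(\bar m)Y_j$. So $(Y_j)$ has Gaussian limiting moments exactly when these limits vanish for $r\ge3$.

The hypothesis of [BPZ, Theorems 1.3 and 1.4] implies that $c_N(n_1,\dots,n_r)/N$ converges for every $r$. Thus their law of large numbers and asymptotic normality follow by taking $d_N=\sqrt N$. For $r\ge3$ the exact condition is $c_N=o(N^{r/2})$, and it is strictly weaker. For example, take $\lambda=(\xi,\dots,\xi)$ with $\xi=\lfloor N^{1/4}\rfloor\cdot\operatorname{Poisson}(\sqrt N)$. Then $c_N$ has order $N^{1/2+r/4}$.

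Part (a) is the Schur analogue of Yao's theorem [Y], which also uses the power-sum basis.

### 1.5. Method

Describing a limit shape by a critical point of an action goes back to [OR], and formula (5) below is related to the tangent plane method [KP]. The new step is to use the square root of the action as a global coordinate. Its valence is bounded independently of $M$ and of the weights. We replace contours by cutoff functions of this coordinate, in the spirit of $\bar\partial$ steepest descent [MM]. The errors are then Dirichlet integrals, which conformal invariance turns into explicit integrals over the plane.

In Sections 3–5, $C$ and $O(1)$ denote absolute constants.

## 2. The saddle point

**Lemma 6.** The point $\zeta(\nu,y)$ is well defined and is not an atom of $\nu$. Both $\zeta$, as a point of the Riemann sphere, and $\mathcal H$ are jointly continuous in $y\in[0,1]$ and in $\nu$ for the weak topology. If $0<y<1$ and $\zeta$ lies outside the support of $\nu$, then $\zeta$ is a critical point of $U_\nu-y\log|z|$.

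*Proof.* The function $U_\nu$ is subharmonic on $\mathbb C$ and finite off $\mathbb R$. On the circle $z=e^{s+i\theta}$, with $c=\cos\theta$, it equals
$$u_s(c)=\frac12\int\log\frac{e^{2s}+r^2-2e^src}{1+r^2}\,\nu(dr).\tag{4}$$
This is strictly concave and upper semicontinuous in $c\in[-1,1]$. So its maximum $u^*(s)$ is attained at a unique point $z(s)\in\overline{\mathbb H}$. This point is not an atom, because $U_\nu=-\infty$ at atoms.

By the three circles theorem, $u^*$ is convex. Suppose it were affine with slope $y$ on an interval. Then $U_\nu-y\log|z|$ would attain its maximum inside an annulus and so be constant there, contradicting the strict concavity of (4). Hence $u^*$ is strictly convex.

We have $u_s(0)\le u^*(s)\le\frac12\log(1+e^{2s})$. By dominated convergence, $u^*(s)/s$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$. Thus $u^*(s)-ys$ has a unique minimizer $s_y\in\mathbb R$ for $0<y<1$, and $\zeta=z(s_y)$. For $y=0,1$ this function is strictly monotone, and we put $s_0=-\infty$, $s_1=+\infty$.

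For continuity we use an elementary fact. If concave functions converge pointwise in the interior of an interval to a strictly concave function, then their maximizers converge in the closed, possibly extended, interval. If the interval is bounded, their maxima also converge.

Let $\nu_n\to\nu$, $s_n\to s$ and $y_n\to y$. For $|c|<1$ the integrand in (4) is bounded and continuous in $r$. The fact therefore gives $z_n(s_n)\to z(s)$ and $u_n^*(s)\to u^*(s)$. Applying it again to $y_ns-u_n^*(s)$ shows that $\zeta$ is continuous.

The function $\arg(z-r)$ is bounded, and it is jointly continuous where $z\ne r$. Since $\zeta$ is not an atom, $\mathcal H$ is continuous for $y<1$. At $y=1$, use that $\arg(z-r)-\arg z\to0$ as $z\to\infty$, locally uniformly in $r$.

For the last claim, write $U_\nu-y\log|z|$ as $V(s,\theta)$, and put $\theta(s)=\arg z(s)$. Clearly $\partial_\theta V=0$ at $\zeta$. Also
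$$V(s,\theta(s))\ge V(s_y,\theta(s_y))\ge V(s_y,\theta(s)).$$
Letting $s\to s_y$ from each side gives $\partial_sV=0$ at $\zeta$. ∎

**Lemma 7.** The function $\mathcal H$ is $1$-Lipschitz in $y$. If $\mu_\tau=(1-\tau)\mu_0+\tau\mu_1$ and $\zeta_\tau=\zeta(\mu_\tau,y)$, then
$$\mathcal H(\mu_1,y)-\mathcal H(\mu_0,y)=\frac1\pi\int_0^1\!\!\int\arg(\zeta_\tau-r)\,(\mu_1-\mu_0)(dr)\,d\tau.\tag{5}$$

*Proof.* For $y=0,1$, formula (5) is immediate. Otherwise let $y_\tau\in(0,1)$ also vary affinely, and put $\zeta_\tau=\zeta(\mu_\tau,y_\tau)$.

First suppose that $\mu_0,\mu_1$ have finite support, and fix $\tau_0\in(0,1)$. The function
$$F_\tau(z)=\int\log(z-r)\mu_\tau(dr)-y_\tau\log z$$
continues holomorphically from $\mathbb H$ to a neighbourhood of $\zeta_{\tau_0}$. It is affine in $\tau$, and $F_\tau'(\zeta_\tau)=0$. Hence $F'_{\tau_0}(\zeta_\tau)=O(|\tau-\tau_0|)$. Taylor expansion at $\zeta_{\tau_0}$ gives
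$$F_{\tau_0}(\zeta_\tau)-F_{\tau_0}(\zeta_{\tau_0})=O\bigl(|\zeta_\tau-\zeta_{\tau_0}|\,|F_{\tau_0}'(\zeta_\tau)|\bigr)=o(|\tau-\tau_0|).$$
It follows that $\pi\frac d{d\tau}\mathcal H(\mu_\tau,y_\tau)=\operatorname{Im}(F_1-F_0)(\zeta_\tau)$. Integration gives both claims.

For general measures, approximate weakly and use Lemma 6 and bounded convergence. This is legitimate because, for $0<\tau<1$, the point $\zeta_\tau$ is an atom of neither $\mu_0$ nor $\mu_1$. ∎

## 3. Exact formulas

If $N$ or $k$ equals $0$ or $M$, then $h(N,k)=M\mathcal H(\nu_N^M,k/M)$ deterministically. Indeed, for $0<k<M$, formula (4) gives $\zeta>0$ when $N=0$ and $\zeta<0$ when $N=M$.

So fix $1\le N,k\le M-1$. Write $h=h(N,k)$ and $\zeta=\zeta(\nu_N^M,k/M)$. Define the *roots*
$$r_i=x_i>0\quad(i\le N),\qquad r_j=-1/w_j<0\quad(j>N).$$
By continuity we may assume that they are distinct. Multiplying all roots by a positive number changes neither (1) nor $\mathcal H$, so we may assume $|\zeta|=1$. Put
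$$f(z)=\kappa z^{-k}\prod_{j=1}^M(z-r_j),$$
with $\kappa>0$ chosen so that $|f(\zeta)|=1$. Let $Q$ be the polynomial part of $f$ plus a constant, to be chosen in Section 5.

**Lemma 8.** The variable $h$ is distributed as a sum of independent Bernoulli variables, and
$$\mathbb Eh=\sum_{i\le N}\frac{Q'(r_i)}{f'(r_i)},\qquad \operatorname{Var}h=\sum_{i\le N<j}\frac{(Q(r_i)-Q(r_j))^2}{(r_i-r_j)^2f'(r_i)f'(r_j)}.\tag{6}$$

*Proof.* Let $\Lambda=\{\lambda_i+N-i\}\subset\{0,\dots,M-1\}$. Its complement is $\{N-1+j-\lambda'_j\}_{j\le M-N}$. By the bialternant formula, (1) is proportional to
$$\det[x_i^l]_{i\le N,\,l\in\Lambda}\ \det[w_j^{-l}]_{j>N,\,l\notin\Lambda}.$$
Up to a common sign, these are the terms of the Laplace expansion of $V=[r_j^l]_{1\le j\le M,\,0\le l<M}$ along its first $N$ rows. Thus $\mathbb Et^h=\det V_t/\det V$, where $V_t$ is obtained from $V$ by multiplying the entries with $j\le N$ and $l\ge k$ by $t$.

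Let $\Pi$ project onto the coordinates $l\ge k$. Put $B=V\Pi V^{-1}$, and let $A$ be the upper left $N\times N$ block of $B$. Then $\mathbb Et^h=\det(I+(t-1)A)$. Since $B^2=B$,
$$\mathbb Eh=\operatorname{tr}A,\qquad\operatorname{Var}h=\operatorname{tr}(A-A^2)=\sum_{i\le N<j}B_{ij}B_{ji}.$$
Write $P=z^kf=\sum_nP_nz^n$. Lagrange interpolation gives $(V^{-1})_{lj}=\sum_{n>l}P_nr_j^{n-l-1}/P'(r_j)$. Summing a geometric series, we get
$$B_{ij}=\Bigl(\frac{r_i}{r_j}\Bigr)^k\frac{Q(r_i)-Q(r_j)}{(r_i-r_j)f'(r_j)},$$
with the derivative in place of the difference quotient when $i=j$. This proves (6).

It remains to show that every zero $t\ne0$ of $\det V_t$ is negative. We average Descartes' rule of signs over rotations, a classical device for complex coefficients.

Take a nonzero vector $(c_l)$ in the kernel of $V_t$. Put $c'_l=c_l$ for $l<k$ and $c_l'=tc_l$ for $l\ge k$. The polynomials $\sum c_l'z^l$ and $\sum(-1)^lc_lz^l$ have at least $N$ and $M-N$ positive zeros, respectively. So for almost every $\theta$, the sequences $\operatorname{Re}(e^{i\theta}c'_l)$ and $(-1)^l\operatorname{Re}(e^{i\theta}c_l)$ have at least $N$ and $M-N$ sign changes. This remains true if we replace each vanishing $c_l$ by $1$ and change $c_l'$ accordingly.

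For uniform $\theta$, the numbers $\operatorname{Re}(e^{i\theta}u)$ and $\operatorname{Re}(e^{i\theta}v)$ have opposite signs with probability $|\operatorname{Arg}(v/u)|/\pi$, where $\operatorname{Arg}$ is the principal value. Therefore
$$\sum_{l=1}^{M-1}\Bigl(|\operatorname{Arg}(c'_l/c'_{l-1})|+\pi-|\operatorname{Arg}(c_l/c_{l-1})|\Bigr)\ge\pi M.$$
Each term with $l\ne k$ equals $\pi$. This forces $tc_k/c_{k-1}<0$ and $c_k/c_{k-1}>0$, so $t<0$. ∎

## 4. A global coordinate

We regard $\overline{\mathbb H}\cup\{\infty\}$ as a closed disc. Two paths in it must meet if their endpoints alternate on the boundary. Away from the roots and the poles $0,\infty$, define
$$\Theta(z)=\sum_j\arg(z-r_j)-k\arg z,\qquad\vartheta=\Theta-\Theta(\zeta),\qquad S=\log|f|+i\vartheta .$$
Then $S$ is holomorphic in $\mathbb H$, and
$$S(\zeta)=0,\qquad|\vartheta|\le2\pi M,\qquad\Theta(\zeta)=\pi M\mathcal H(\nu_N^M,k/M).$$
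The set of limit values of $\vartheta$ at a real point $t\neq0$ is the interval
$$I(t)=\bigl[\pi\#\{j:r_j>t\},\ \pi\#\{j:r_j\ge t\}\bigr]-\pi k\mathbf 1_{t<0}-\Theta(\zeta).\tag{7}$$
These intervals have length at most $\pi$. On each half-line they move downward as $t$ increases, and they have disjoint interiors.

**Lemma 9.** The closed half-plane contains a path $\Gamma$ from $0$ to $\infty$ on which $S\ge0$. It also contains a path $\gamma$ from some $t_-<0$ to some $t_+>0$ on which $S\le0$. At an endpoint that is a pole or a root, these conditions are understood as limits.

*Proof.* Let $\Omega$ be a component of $\{|f|>1\}$ or of $\{|f|<1\}$ in the sphere, with $\zeta\in\partial\Omega$. In a local coordinate $u$ at $\zeta$ we have $f=f(\zeta)e^{u^n}$. Thus $\Omega$ contains a sector at $\zeta$ on whose bisector $f/f(\zeta)$ is positive. Continue this bisector by path lifting for the branched covering $f$. We obtain a path in $\Omega$ from $\zeta$ to a pole or a root, along which $f/f(\zeta)$ is positive and monotone.

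If $f(\zeta)\notin\mathbb R$, this path cannot meet $\mathbb R$ before its end. If $f(\zeta)\in\mathbb R$, reflect its lower parts into $\overline{\mathbb H}$, which does not change the values of $f$. Along the resulting path, $\vartheta$ is continuous and lies in $2\pi\mathbb Z$, so $\vartheta=0$.

By the proof of Lemma 6, $|f|\le1$ on the unit circle, with equality only at $\zeta,\bar\zeta$. Also $|f(z(s))|>1$ for $s\ne0$, and $z(s)$ is continuous with $z(0)=\zeta$. So $\zeta$ lies on the boundary of a component of $\{|f|>1\}$ inside the unit circle, and of another outside it. The two resulting paths end at $0$ and $\infty$. Together they form $\Gamma$.

To construct $\gamma$, consider $T(z)=\sum_jr_j/|z-r_j|^2$. It is continuous with values in $[-\infty,\infty]$, and at each root it has the sign of that root. On the circle $|z|=\rho$, the derivative of $\log|f|$ with respect to $\cos\theta$ is $-\rho T$. By concavity, a zero of $T$ maximizes $|f|$ on its circle, so $|f|\ge1$ there. Hence $T$ has constant sign on each component of $\{|f|<1\}$.

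If $\zeta\ne1$, then $|f|<1$ and $T>0$ on the open arc of the upper unit semicircle between $1$ and $\zeta$. The construction above then gives a path from $\zeta$ to a positive root $t_+$. If $\zeta=1$, take $t_+=1$. Construct $t_-$ in the same way, using $-1$. ∎

Since $0\in I(t_+)$, formula (7) gives
$$0\le\Theta(\zeta)\le\pi N.\tag{8}$$

**Lemma 10.** For all but finitely many $\tau$, the set $\{z\in\mathbb H:\vartheta(z)=\tau\}$ consists of at most two arcs. Each runs from a root $r$ with $\tau\in I(r)$ to a pole, and $S$ is injective on each.

*Proof.* Since $\vartheta$ is bounded, we may discard finitely many $\tau$ and assume that the open ray $e^{i(\tau+\Theta(\zeta))}(0,\infty)$ is not real and contains no critical value of $f$. Its preimage under $f$ consists of $M$ arcs that avoid $\mathbb R$. Exactly one starts at each root, each ends at a pole, and $f$ is injective on each.

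The level set is a union of some of these arcs. If one of them starts at $r$, then $\tau$ lies in the interior of $I(r)$. By (7), this happens for at most one positive root and at most one negative root. ∎

Put $a_0=|\operatorname{Re}\sqrt S|$ and $b_0=|\operatorname{Im}\sqrt S|$. These do not depend on the branch of the square root. Since $\vartheta$ is bounded, they extend continuously with $(a_0,b_0)=(\infty,0)$ at the poles and $(a_0,b_0)=(0,\infty)$ at the roots.

We now assign signs. The function $a_0$ vanishes on $\gamma$, so $0$ and $\infty$ lie in different components of $\{a_0>0\}$. Let $a=-a_0$ on the component of $0$, and $a=a_0$ elsewhere. Similarly, $b_0$ vanishes on $\Gamma$, so no component of $\{b_0>0\}$ contains roots of both signs. Let $b=b_0$ on the components that contain a positive root, and $b=-b_0$ elsewhere.

Extend both functions to the sphere by $a(\bar z)=a(z)$ and $b(\bar z)=b(z)$. They are continuous with values in $[-\infty,\infty]$, and locally Lipschitz off a finite set. We have $|f|=e^{a^2-b^2}$, and $|\vartheta|=2|ab|$ in $\mathbb H$. Their values at the singular points are:

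| point | $0$ | $\infty$ | positive root | negative root |
|---|---|---|---|---|
| $(a,b)$ | $(-\infty,0)$ | $(+\infty,0)$ | $(0,+\infty)$ | $(0,-\infty)$ |

Off a null set, the map $z\mapsto(a,b)$ is locally conformal or anticonformal. Its absolute Jacobian is $J=|\nabla a|^2=|\nabla b|^2$, and
$$|f'/f|^2=4(a^2+b^2)J.\tag{9}$$

**Lemma 11.** For every Borel function $\Phi\ge0$,
$$\int_{\mathbb C}\Phi(a,b)J\,dA\le8\iint_{|st|\le\pi M}\Phi(s,t)\,ds\,dt.\tag{10}$$
Moreover, $a$ and $\vartheta$ have opposite signs almost everywhere on $\{z\in\mathbb H:b>0,\ |\vartheta|>\pi\}$.

*Proof.* In $\mathbb H$, the pair $(a,b)$ determines $S$ up to conjugation. By Lemma 10, almost every value of $(a,b)$ therefore has at most four preimages in each half-plane. The area formula gives (10).

For the second claim, take the arc of Lemma 10 through $z$. Neither $a$ nor $b$ vanishes on it, and it avoids $\gamma$. Since $b>0$, it starts at a positive root $r$.

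If $\vartheta(z)<-\pi$, then $r>t_+$, by (7) and because $0\in I(t_+)$. An arc from $r$ to $0$ would cross $\gamma$. So the arc ends at $\infty$, and $a(z)>0$. If $\vartheta(z)>\pi$, then $r<t_+$. The arc must then end at $0$, and $a(z)<0$. ∎

## 5. Proof of Theorem 1

Let $\varrho(t)=\min(1,\max(0,t-1))$, and put
$$\psi=\varrho(a),\qquad\chi=\varrho(b),\qquad g=Q-\psi f.$$
The function $\psi$ equals $1$ near $\infty$, and vanishes near $0$ and near all roots. The function $\chi$ equals $1$ near the positive roots, and vanishes near the negative roots and both poles. In particular, $g$ is continuous on the sphere and holomorphic near both poles. Choose the constant in $Q$ so that $g$ has mean zero on the unit circle.

Write $\|\cdot\|$ for the norm of $L^2(\mathbb C,dA)$. The auxiliary functions in this section are continuous on the sphere, locally Lipschitz off a finite set, and have square-integrable gradients. They therefore belong to $W^{1,2}$, which justifies the integrations by parts.

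By (10),
$$\|f\nabla\psi\|^2+\|f^{-1}\nabla\chi\|^2\le16\int_1^2\!\!\int_{\mathbb R}e^{2(s^2-t^2)}dt\,ds\le C.\tag{11}$$
Since $\int dg\wedge d\bar g=0$ on the sphere, $\|\partial g\|=\|\bar\partial g\|$. As $\bar\partial g=-f\bar\partial\psi$, we obtain
$$\|\nabla g\|\le C.\tag{12}$$

### 5.1. The mean

By (6) and Stokes' theorem,
$$\mathbb Eh=-\frac1{2\pi i}\int_{\mathbb C}d\chi\wedge\frac{dQ}f=-\frac1{2\pi i}\int_{\mathbb C}d\chi\wedge\Bigl(\frac{dg}f+d\psi+\psi\frac{df}f\Bigr).$$
The first two terms are $O(1)$ by Cauchy–Schwarz, (11) and (12). In the third, the integral over the lower half-plane is minus the conjugate of the integral over $\mathbb H$. Thus
$$\mathbb Eh=-\frac1\pi\int_{\mathbb H}\psi\,d\chi\wedge d\vartheta+O(1).$$

Fix a smooth function $v$ with $v(t)=\min(t,0)$ for $|t|\ge1$. The integrand is supported in $\{1\le b\le2\}$. On the part of this set where $|a|\ge2$, we have $|\vartheta|\ge4>\pi$, so Lemma 11 gives $\psi=v'(\vartheta)$ almost everywhere. On the part where $|a|\le2$, formula (9) gives $|d\chi\wedge d\vartheta|\le CJ\,dA$, whose integral is $O(1)$ by (10). Hence
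$$\mathbb Eh=-\frac1\pi\int_{\mathbb H}d\chi\wedge d\bigl(v(\vartheta)\bigr)+O(1).$$

Apply Stokes' theorem to $\chi\,d(v(\vartheta))$ on $\mathbb H$, with small half-discs around the positive roots removed. On the real boundary intervals that meet the support of $\chi$, the function $\vartheta$ is constant. On the semicircles, which are traversed from left to right, $\chi=1$. By (7), their contributions telescope to
$$v(-\Theta(\zeta))-v(\pi N-\Theta(\zeta)).$$
By (8), this equals $-\Theta(\zeta)+O(1)$. So $\mathbb Eh=\Theta(\zeta)/\pi+O(1)$, which is the first bound of Theorem 1.

### 5.2. The variance

**Step 1: a uniform bound on $g$.** We claim that
$$\sup|g|\le C\sqrt{\log M}.\tag{13}$$
By Dirichlet's principle and (12), the Fourier coefficients of $g$ on the unit circle satisfy $\sum|n||\hat g(n)|^2\le C$. Also $\hat g(0)=0$.

Let $W$ be the de la Vallée Poussin kernel. Its $L^1$ norm is at most $3$. Its Fourier coefficients lie in $[0,1]$, equal $1$ for $|n|\le M$, and vanish for $|n|\ge2M$. On the unit circle, $|f|\le1$ and $Q=W*Q=W*(\psi f)+W*g$. By Cauchy–Schwarz,
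$$|Q|\le3+\sum_{0<|n|<2M}|\hat g(n)|\le C\sqrt{\log M}\qquad(|z|=1).$$
The maximum principle gives the same bound for $Q$ on $|z|\le1$, and for $Q-f$ on $|z|\ge1$. On the compact set $\{1\le a\le2\}$ we have $|f|\le e^4$, so (13) holds there. Off this set, $g$ is holomorphic. The maximum principle now proves (13).

**Step 2: a residue inequality.** The rational functions
$$E_0=1/f,\qquad E_1=Q/f,\qquad E_2=Q(Q-f)/f$$
are regular at $0$ and $\infty$, and $\operatorname{Res}_{r_j}E_n=Q(r_j)^n/f'(r_j)$. Put
$$\langle E_n,E_l\rangle=\sum_{i\le N<j}\frac{\operatorname{Res}_{r_i}E_n\ \operatorname{Res}_{r_j}E_l}{(r_i-r_j)^2}.$$
By (6),
$$\operatorname{Var}h=\langle E_2,E_0\rangle-2\langle E_1,E_1\rangle+\langle E_0,E_2\rangle.\tag{14}$$
Suppose that $F_n$ are continuous $W^{1,2}$ functions on the sphere with $F_n=E_n$ on $\{|b|\le1\}$. We claim that
$$|\langle E_n,E_l\rangle|\le\pi^{-1}\|\bar\partial F_n\|\,\|\bar\partial F_l\|.\tag{15}$$

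The sets $K_\pm=\{\pm b\ge1\}$ are disjoint compact subsets of $\mathbb C$. The compactly supported function $(E_n-F_n)\mathbf 1_{K_+}$ has distributional $\bar\partial$-derivative
$$\pi\sum_{i\le N}(\operatorname{Res}_{r_i}E_n)\,\delta_{r_i}-\mathbf 1_{K_+}\bar\partial F_n .$$
So for every $u$ holomorphic near $K_+$,
$$\sum_{i\le N}u(r_i)\operatorname{Res}_{r_i}E_n=\frac1\pi\int_{K_+}u\,\bar\partial F_n\,dA.$$
The same holds for $K_-$ and the negative roots. Applying both identities gives
$$\langle E_n,E_l\rangle=\frac1{\pi^2}\int_{K_+}\int_{K_-}\frac{\bar\partial F_n(z)\,\bar\partial F_l(z')}{(z-z')^2}\,dA(z')\,dA(z).$$
The Beurling transform, whose kernel is $-\pi^{-1}(z-z')^{-2}$, is an isometry of $L^2(\mathbb C)$. This proves (15).

**Step 3: construction of the $F_n$.** Put
$$\eta=\frac{1-\varrho(|b|)}f,\qquad\xi=\psi(\psi-1)f,\qquad\phi=\varrho\Bigl(\frac a{\max(1,|b|)}\Bigr).$$
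We have $|\eta|\le e^{4-a^2}$ and $|\xi|\le e^{4-b^2}$. By (9),
$$|\nabla\eta|^2\le C(1+a^2)e^{-2a^2}\mathbf 1_{|b|\le2}\,J,\qquad|\nabla\xi|^2\le C(1+b^2)e^{-2b^2}\mathbf 1_{|a|\le2}\,J.$$
So (10) gives $\|\nabla\eta\|+\|\nabla\xi\|\le C$.

The function $\phi$ is constant near each root and each pole. In the coordinates $(s,t)=(a,b)$, its gradient is at most $C/\max(1,|t|)$. This gradient is supported where $\max(1,|t|)\le s\le2\max(1,|t|)$. There the constraint $|st|\le\pi M$ forces $|t|\le\sqrt{\pi M}$. By (10),
$$\|\nabla\phi\|^2\le C\int_{|t|\le\sqrt{\pi M}}\frac{dt}{\max(1,|t|)}\le C\log M.$$

Now take
$$F_0=\eta,\qquad F_1=\phi+g\eta,\qquad F_2=g^2\eta+(2\phi-1)g+\xi.$$
On $\{|b|\le1\}$ we have $\eta=1/f$ and $\phi=\psi$. Substituting $Q=g+\psi f$ shows that $F_n=E_n$ there. The product rule, (12) and (13) give
$$\|\nabla F_0\|\le C,\qquad\|\nabla F_1\|\le C\sqrt{\log M},\qquad\|\nabla F_2\|\le C\log M.$$
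By (14) and (15), $\operatorname{Var}h\le C\log M$.

### 5.3. The maximum

By Lemma 8 and Bernstein's inequality,
$$\mathbb P(|h-\mathbb Eh|>u)\le2\exp\Bigl(-\frac{u^2}{2\operatorname{Var}h+u}\Bigr)\le2e^{-u/2}\qquad(u\ge C\log M).$$
This bound passes to coinciding roots by continuity. A union bound over the $(M+1)^2$ points completes the proof of Theorem 1. ∎

## 6. Random environments

Since $\pi^{-1}\arg(z-r)=\mathcal P[\mathbf 1_{(-\infty,r)}](z)$, Lemma 7 gives, for every $p=(\alpha,y)$,
$$\Bigl|h_M(p)-M\mathfrak h(p)-\int_0^1\mathcal P[D_M(\alpha,\cdot)]\bigl(\zeta_{M,\tau}(p)\bigr)\,d\tau\Bigr|\le\Delta+3,\tag{16}$$
where
$$\zeta_{M,\tau}(p)=\zeta\bigl((1-\tau)\nu_\alpha+\tau\nu^M_{\lfloor\alpha M\rfloor},\,y\bigr).$$
The constant $3$ accounts for interpolation and rounding. Theorem 1 applies conditionally on any environment, so $\Delta=O(\log M)$ in every $L^q$.

**Proof of Theorem 3.** Fix a realization of the environments for which the hypotheses hold. Suppose that $(\alpha_n,z_n)\to(\alpha,z)$, where $z$ is not an atom of $\nu_\alpha$. The harmonic measures $\omega_{z_n}$ on $\hat{\mathbb R}$ converge weakly to $\omega_z$, with $\omega_z=\delta_z$ for boundary points. Moreover, $G$ is continuous almost everywhere for $\delta_\alpha\otimes\omega_z$. Hence
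$$\mathcal P[G(\alpha_n,\cdot)](z_n)\to\mathcal P[G(\alpha,\cdot)](z).\tag{17}$$
Together with Lemma 6, this shows that $\Xi$ is continuous.

Let $p_M\to p$. Since $\|D_M\|_\infty/M\to0$, Lemma 6 gives $\zeta_{M,\tau}(p_M)\to\zeta_p$ for every $\tau$. By (17) and bounded convergence, the integral in (16) at $p_M$, divided by $d_M$, tends to $\Xi(p)$. The sequence $p_M$ was arbitrary and the square is compact, so the convergence is uniform. Finally, $\Delta/d_M\to0$ in probability. ∎

**Proof of Theorem 2.** Up to an error of at most $1$,
$$D_M(\alpha,t)=\sum_{j\le\alpha M}\bigl(\mathbf 1_{x_j>t}-\mathbb P(x>t)\bigr)+\sum_{j>\alpha M}\bigl(\mathbf 1_{-1/w_j>t}-\mathbb P(-1/w>t)\bigr).$$
The Dvoretzky–Kiefer–Wolfowitz inequality and Doob's maximal inequality give $\|D_M\|_\infty=O(\sqrt M)$ in every $L^q$. By (16), the same holds for $\|h_M-M\mathfrak h\|_\infty$. The almost sure law of large numbers follows from Borel–Cantelli.

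The indicators above form a VC class, hence a Donsker class for every law. By [VW, Theorem 2.12.1], their sequential empirical process converges in law, in the uniform norm, to a Kiefer process $K_\alpha(\varphi)$. This is a centered Gaussian process with covariance $\min(\alpha,\alpha')\operatorname{Cov}(\varphi,\varphi')$. Its paths are bounded and uniformly continuous for the semimetric $|\alpha-\alpha'|+\operatorname{Var}(\varphi-\varphi')^{1/2}$.

By the almost sure representation theorem [VW, Theorem 1.10.4], we may assume that $D_M/\sqrt M$ converges uniformly almost surely to
$$G(\alpha,t)=K_\alpha(\mathbf 1_{x>t})+(K_1-K_\alpha)(\mathbf 1_{-1/w>t}).$$
This function has the continuity required in Theorem 3. For $0<\alpha<1$, a point that is not an atom of $\nu_\alpha$ is an atom of neither $x$ nor $-1/w$. At $\alpha=0$ the first term tends to $0$ uniformly in $t$, and at $\alpha=1$ the second does.

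Theorem 3 therefore applies. The limit $\Xi$ is Gaussian because it is linear in $K$, and Fubini's theorem gives (2). ∎

**Proof of Theorem 4.** Use (16) with the law of the weights at size $M$. With $z=\zeta_{M,\tau}(p)$ and $A_z(t)=\arg(1-t+tz)$, its integrand is
$$\frac1\pi\sum_{j>\alpha M}\bigl(A_z(\beta_j)-\mathbb EA_z(\beta_j)\bigr)+O(1),$$
where the expectation is taken with $z$ held fixed.

By Lemma 6 and compactness, $z\to\zeta_p$ on the sphere, uniformly in $p$, $\tau$ and the environment. For $\alpha\le\alpha_0$, the points $\zeta_p$ stay away from the atom $1-1/\beta$. Hence
$$A'_z(t)=\frac{\operatorname{Im}z}{|1-t+tz|^2}\longrightarrow A'_{\zeta_p}(\beta)$$
uniformly for $t=\beta+O(\sigma_M)$.

Put $Z_\alpha(u)=\sum_{j>\alpha M}(\mathbf 1_{\omega_j>u}-\mathbb P(\omega_j>u))$. This function is supported in a fixed interval, and $\sup_{\alpha,u}|Z_\alpha(u)|=O(\sqrt M)$ in probability. Uniformly in $p$ and $\tau$, the sum above equals
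$$\sigma_M\int A_z'(\beta+\sigma_Mu)Z_\alpha(u)\,du=\sigma_MA'_{\zeta_p}(\beta)\sum_{j>\alpha M}\omega_j+o_{\mathbb P}(\sigma_M\sqrt M).$$
Since $\Delta=o_{\mathbb P}(\sigma_M\sqrt M)$, Donsker's theorem finishes the proof. ∎

## 7. Proof of Theorem 5

Write $\mathbf n=(n_1,\dots,n_r)$ and $|\mathbf n|=\sum n_i$. Let $C_N(\mathbf n)$ be the coefficients in (3) for a deterministic signature, regarded as functions of that signature. Give $m_j$ weight $j$, and let $\mathcal V_d$ be the finite-dimensional space of polynomials in $m$ of weight at most $d$.

**Lemma 12.** For $N\ge|\mathbf n|$ we have $C_N(\mathbf n)\in\mathcal V_{|\mathbf n|}$. As $N\to\infty$, $C_N(n)/N\to R_n$ coefficientwise, and for $r\ge2$ the coefficients of $C_N(\mathbf n)$ are bounded.

*Proof.* The binomial formula [OO, Theorem 5.1] states that
$$\frac{s_\lambda(1+u)}{s_\lambda(1^N)}=\sum_\mu\frac{s^*_\mu(\lambda)\,s_\mu(u)}{\prod_{(i,j)\in\mu}(N+j-i)},$$
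where $s^*_\mu$ is a symmetric polynomial of degree $|\mu|$ in the variables $\lambda_i+N-i$. Taking the logarithm gives the first claim.

Next take deterministic signatures for which each $m_j$ converges to some $\bar m_j$. Their point masses satisfy the central limit theorem of [BG] with zero covariance. By [BG, Theorem 2.6], the Taylor coefficients of $\log(s_\lambda(1+u)/s_\lambda(1^N))$ that involve at least two variables converge. The coefficient of $u_1^n$, divided by $N$, converges to $R_n(\bar m)$.

The change from the monomial basis to the power-sum basis does not depend on $N$, and the monomial symmetric function with one part $n$ is $p_n$. So along this sequence, $C_N(n)/N\to R_n(\bar m)$, and $C_N(\mathbf n)$ converges for $r\ge2$.

Every probability density on $[0,2]$ that is bounded by $1$ arises from such a sequence, by rounding its quantiles. Small polynomial perturbations of the density $1/2$ show that the vectors $(\bar m_1,\dots,\bar m_d)$ fill an open set. Choose $\dim\mathcal V_d$ of these vectors at which evaluation determines an element of $\mathcal V_d$. The evaluation matrices at the approximating signatures converge to an invertible matrix. So convergence of the values implies convergence of the coefficients. ∎

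In each fixed degree and for large $N$, we have the formal identity
$$\exp\Bigl(\sum\frac{c_N(\mathbf n)}{r!}p_{\mathbf n}\Bigr)=\mathbb E\exp\Bigl(\sum\frac{C_N(\mathbf n)}{r!}p_{\mathbf n}\Bigr),\qquad p_{\mathbf n}=p_{n_1}\cdots p_{n_r}.\tag{18}$$
In particular, $c_N(n)=\mathbb EC_N(n)$.

**Part (a).** Substitute $p_n=t_n/N$. By Lemma 12, the coefficient of $\prod t_n^{k_n}$ inside the expectation is a polynomial in $m$ that converges coefficientwise to $\prod R_n^{k_n}/k_n!$. The limiting polynomials with $\sum nk_n\le d$ form a basis of $\mathcal V_d$.

Hence the coefficients of (18) of weight at most $d$ are obtained from the joint moments of $m$ of weight at most $d$ by a square matrix with an invertible limit. One family converges exactly when the other does. Taking logarithms identifies the cumulants. The last statement follows because $m\mapsto(R_n(m))$ is a triangular polynomial bijection.

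**Part (b).** Condition (i) implies that each $m_j$ converges to a constant $\bar m_j$ in every $L^q$. By part (a), so does condition (ii). We may therefore assume this convergence. Then $c_N(n)/N$ converges.

Put $X_n=(C_N(n)-\mathbb EC_N(n))/d_N$. Substituting $p_n=t_n/d_N$ in (18) gives
$$\exp\Bigl(\sum_{r\ge2}\sum_{\mathbf n}\frac{c_N(\mathbf n)}{r!\,d_N^r}t_{\mathbf n}\Bigr)=\mathbb E\exp\Bigl(\sum_nX_nt_n+\sum_{r\ge2}\sum_{\mathbf n}\frac{C_N(\mathbf n)}{r!\,d_N^r}t_{\mathbf n}\Bigr).\tag{19}$$
By Lemma 12, $C_N(\mathbf n)/d_N^r\to0$ in every $L^q$ for $r\ge2$. So whenever the $X_n$ are bounded in every $L^q$, the right side of (19) equals $\mathbb E\exp(\sum X_nt_n)+o(1)$ coefficientwise.

This boundedness follows from (ii). Indeed, the coefficient of $t_n^{2q}$ in (19) and Hölder's inequality give
$$\|X_n\|_{L^{2q}}^{2q}\le O(1)+o(1)\sum_{j\le2q-2}\|X_n\|_{L^{2q}}^j.$$
Therefore (ii) is equivalent to convergence of all joint moments of $(X_n)$. Its limits with $r\ge2$ are the limiting cumulants of $(X_n)$.

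It remains to compare $X$ and $Y$. By Lemma 12, for large $N$ the map $(m_j)_{j\le d}\mapsto(C_N(n)/N)_{n\le d}$ is a triangular polynomial bijection. Both it and its inverse converge coefficientwise. Expand each of these two maps at the mean of its argument, and use $d_N/N\to0$. This shows that $X$ is bounded in every $L^q$ exactly when $Y$ is, and that in this case
$$X_n=\sum_{j\le n}\partial_jR_n(\bar m)\,Y_j+o(1)\quad\text{in every }L^q.$$
The matrix $(\partial_jR_n(\bar m))$ is triangular with diagonal entries $1/n$. So the joint moments of $X$ converge exactly when those of $Y$ do. ∎
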